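\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\A{\mathcal A}
\def\CD{\mathcal D}
\def\O{\mathcal O}
\def\Om{\Omega}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\wdtl{\widetilde}
\def\dist{\operatorname{dist}}

\begin{document}

\title[The upper derivative of the Lempert function]{The upper derivative of the Lempert function in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Nikolov and Pflug that the Kobayashi-Royden
pseudometric can exceed the upper derivative of the Lempert function.
The ratio can be arbitrarily large for bounded domains in $\C^2$ and for
bounded pseudoconvex domains in $\C^3$. Both dimensions are optimal; in
particular, equality holds for every bounded pseudoconvex domain in $\C^2$.
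\end{abstract}
\maketitle

Write $\D$ for the unit disc, $\C^\ast$ for $\C\setminus\{0\}$, and
$e_1,\dots,e_n$ for the standard basis of $\C^n$. The Lempert function and
the Kobayashi-Royden pseudometric of a domain $D\subset\C^n$ are given by
$$\aligned
l_D(z,w)&=\inf\{|\alpha|:\phi\in\O(\D,D),\ \phi(0)=z,\ \phi(\alpha)=w\},\\
\kappa_D(z;X)&=\inf\{|\alpha|:\phi\in\O(\D,D),\ \phi(0)=z,\ \alpha\phi'(0)=X\}.
\endaligned$$

N.~Nikolov and P.~Pflug \cite{NP1} showed that every domain satisfies
\begin{equation}\label{1}
\kappa_D(z;X)\ge\CD l_D(z;X):=\limsup_{\C^\ast\ni t\to0,\,z'\to z,\,X'\to X}
\frac{l_D(z',z'+tX')}{|t|},
\end{equation}
and hence also
\begin{equation}\label{2}
\kappa_D(z;X)\ge\wdtl\CD l_D(z;X):=\limsup_{\C^\ast\ni t\to0}\frac{l_D(z,z+tX)}{|t|}.
\end{equation}
Equality for taut domains goes back to M.-Y.~Pang \cite{Pang}. By
\cite{NP1}, it holds whenever $D$ is hyperbolic at $z$ and $\kappa_D$ is
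continuous at $(z,X)$. In the opposite direction, Nikolov and Pflug
\cite{NP2} used the spectral ball to obtain an unbounded pseudoconvex
domain in $\C^8$ with $\kappa_D(z;X)>0=\wdtl\CD l_D(z;X)$ for some $(z,X)$
(see also \cite[Section 2.10]{Nik}). At that point, however, (\ref{1}) is an
equality. They asked for examples of lower dimension, and they conjectured
that (\ref{1}) can be strict as well (see \cite{NP1} and the Problem in
\cite{NP2}).

Here we settle both questions. Our main result is the following.

\begin{theorem}\label{main}
{\rm(a)} For any $n\ge2$ and $M>1$ there is a bounded domain
$D\subset\C^n$ containing $0$ such that
$$\kappa_D(0;e_1)\ge M\quad\text{and}\quad
\lim_{\C^\ast\ni t\to0,\,z'\to0,\,X'\to e_1}\frac{l_D(z',z'+tX')}{|t|}=1.$$
If $n\ge3$, then $D$ can be chosen pseudoconvex.

{\rm(b)} If $D\subset\C^2$ is a bounded pseudoconvex domain, then
$$\kappa_D=\CD l_D=\wdtl\CD l_D\quad\text{on }D\times\C^2.$$
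\end{theorem}

Part (b) requires neither tautness nor continuity of $\kappa_D$.

On a bounded domain $\CD l_D(z;X)>0$ for $X\ne0$. The next example shows
that on an unbounded one $\CD l_D$ may vanish where $\kappa_D$ does not, and
that boundedness cannot be omitted in (b).

\begin{example}\label{ex} The pseudoconvex domains
$$D_3:=\{z\in\C^3:|z_2z_3-z_1^3|<1\},\quad D_2:=\{z\in\C^2:|z_2^2-z_1^3|<1\}$$
satisfy $\kappa_{D_3}(0;e_1)=\kappa_{D_2}(0;e_1)=1$, whereas
$$\CD l_{D_3}(0;e_1)=0,\qquad\wdtl\CD l_{D_2}(0;e_1)\le\sqrt3-1.$$
\end{example}

A plane domain is either taut or has $l_D\equiv0$ and $\kappa_D\equiv0$.
So the least dimension in which (\ref{1}) can be strict is $2$, and the
least dimension in which (\ref{2}) can be strict for a pseudoconvex domain
is also $2$. For bounded pseudoconvex domains the least dimension is $3$,
for either inequality. One case is not decided by our results.
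\smallskip

\textit{Problem.} Can (\ref{1}) be strict for an unbounded pseudoconvex
domain in $\C^2$?
\smallskip

The construction for Theorem \ref{main}(a) rests on a covering lemma. Let
$\A$ be the space of affine functions of $z\in\C$ with the supremum norm
over $\D$. For $d\in\{1,2\}$ we give $\A^{d+1}$ the maximum norm and write
its elements as $\xi=(\ell,m)$, where $\ell=(\ell_1,\dots,\ell_d)$.

\begin{lemma}\label{cover} Let $0<r<1$. There are finitely many quadruples
$$(\nu_i,\eps_i,\lambda_i,\beta_i)\in\{1,\dots,d\}\times\{\pm1\}\times\A\times\C^\ast,
\quad 1\le i\le N,$$
with the following properties.

{\rm(i)} Any $v\in\O(r\D)$ with $v(z)=-\lambda_i(z)+O(z^2)$ takes one of
the values $\pm\beta_i$.

{\rm(ii)} If $2^{-k-1}\le\|\xi\|\le2^{-k}$, then
$\|2^k(\ell_{\nu_i}-\eps_im)-\lambda_i\|<|\beta_i|/4$ for some $i$.
\end{lemma}

\begin{proof} Given $\xi$ with $1/2\le\|\xi\|\le1$, choose $\nu$ and
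$\eps=\pm1$ such that $\lambda:=\ell_\nu-\eps m\not\equiv0$. If
$\lambda(0)\ne0$, then (i) holds with $\beta=\lambda(0)$. If
$\lambda(0)=0$ and $v=-\lambda+O(z^2)$ omits $\pm\beta$, then Landau's
theorem, applied to $v/\beta$, gives $|\lambda'(0)|\le C|\beta|/r$ with an
absolute constant $C$. So (i) holds for small $\beta$. It remains to cover
the compact set $\{1/2\le\|\xi\|\le1\}$ by finitely many of the open sets
$\{\|\ell_\nu-\eps m-\lambda\|<|\beta|/4\}$, and to rescale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)] Taking products with
polydiscs, we may assume that $n=d+1$ with $d\in\{1,2\}$. Points are written
as $(z,w)\in\C\times\C^d$.

\textit{STEP 1. Reduction to graphs.} There is $r=r(M)\in(0,1/2)$ such that
each $\phi_1\in\O(\D,\D)$ with $\phi_1(0)=0$ and $|\phi_1'(0)|\ge1/M$ has a
holomorphic right inverse near $r\overline\D$ which fixes $0$. It is
therefore enough to find a bounded domain $D\subset\D\times\C^d$ containing
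$0$, pseudoconvex if $d=2$, such that:
\begin{itemize}
\item[(A)] $D$ does not contain the graph over $r\overline\D$ of any map
$w(z)=O(z^2)$ holomorphic near $r\overline\D$;
\item[(B)] if $t\ne0$ and $(t,p,X')$ is close to $(0,0,e_1)$, then $p$ and
$q:=p+tX'$ lie on a holomorphic graph over $\D$ contained in $D$.
\end{itemize}
Indeed, (A) gives $\kappa_D(0;e_1)\ge M$, and (B) gives
$l_D(p,q)=l_\D(p_1,q_1)$.

For $p,q$ as in (B), let $w=\ell(z)$ be the line through them, and define
$P$ and $m\in\A$ by
$$P(z):=(z-p_1)(z-q_1)=z^2-m(z).$$
Then $\xi=(\ell,m)$ is small, and $\xi\ne0$ because $p_1\ne q_1$. Thus Lemma
\ref{cover}(ii) assigns to $p,q$ an index $j=(i,k)$ with $k$ large. Below $j$
ranges over all $(i,k)$ with $1\le i\le N$ and $k\ge k_0$, where $k_0$ is
sufficiently large. Constants do not depend on $k$.

For integers $s\ge2$ put $\gamma_s:=(-1)^s+1/s$. The discs
$\Delta_s:=\{x\in\C:|x-\gamma_s|<1/(10s^2)\}$ are pairwise disjoint.

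\textit{STEP 2. The case $n=2$.} For $j=(i,k)$ set
$s:=2(Nk+i)+(1-\eps_i)/2$ and
$$v_j:=2^k(w-\gamma_sz^2)-\lambda_i(z),\qquad
U_j:=\{|z|=r,\ |v_j|<|\beta_i|\}.$$
Since $2^{-k}=o(s^{-2})$, we have $w/z^2\in\Delta_s$ on $U_j$. Hence the
$U_j$ are disjoint, relatively open subsets of $\{|z|=r\}$. Consider the domain
$$D:=\{(z,w)\in\D\times2\D:|z|\ne r\}\cup\bigcup_jU_j.$$
If a graph as in (A) were contained in $D$, its boundary would lie in a
single $U_j$. By the maximum principle, $|v_j|<|\beta_i|$ on the whole
graph, contrary to Lemma \ref{cover}(i). For (B), let $j$ be the index of
$p,q$ and take $w=\ell+\gamma_sP$. On this graph $|w|<2$ and
$$|v_j|=|2^k(\ell-\gamma_sm)-\lambda_i|\le|\beta_i|/4+1/s<|\beta_i|/2.$$

\textit{STEP 3. The domain for $n=3$.} Put
$A:=\sum_{s\ge2}s^{-3/2}\log(40s^2r^{-48})$,
$$B:=\Big\{(z,x)\in\D\times2\D:\sum_{s\ge2}s^{-3/2}\log\frac{|x-\gamma_sz^2|}4<-A\Big\},$$
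and $D_0:=\{(z,w_1,w_2):(z,w_1),(z,w_2)\in B\}$. The terms of the last
series are negative and plurisubharmonic. So $D_0$ is a bounded
pseudoconvex open set, $0\in D_0$, and for $(z,x)\in\D\times2\D$,
\begin{equation}\label{tube}
|x-\gamma_sz^2|<\exp(-As^{3/2})\ \Longrightarrow\ (z,x)\in B.
\end{equation}
By the choice of $A$, the set $D_0\cap\{|z|>r^{24}\}$ is the disjoint union
of its open subsets $T(s_1,s_2)$ defined by $w_\nu/z^2\in\Delta_{s_\nu}$,
$\nu=1,2$.

For $j=(i,k)$ let $k':=\lfloor\sqrt k\rfloor$ and
$$s_1:=2(Nk'+i)+\frac{1-\eps_i}2,\qquad s_2:=2(k-k'^2+k')+\frac{1-\eps_i}2.$$
The map $j\mapsto(s_1,s_2)$ is injective, $(-1)^{s_\nu}=\eps_i$, and
$2k'\le s_\nu\le C\sqrt k$. Write $T_j:=T(s_1,s_2)$ and
$u_\nu:=w_\nu-\gamma_{s_\nu}z^2$ for $\nu=1,2$. From now on $\nu:=\nu_i$
and $\nu':=3-\nu$. Define
$$v_j:=2^ku_\nu-\lambda_i(z),\qquad h_j:=u_{\nu'}(v_j^2-\beta_i^2)-2^{-k/2}z^2.$$
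The harmonic function $\chi(z):=\frac56-\frac{\log|z|}{6\log r}$ on
$\D\setminus\{0\}$ is less than $5/6$, equals $2/3$ for $|z|=r$, and is less
than $-3$ for $|z|<r^{23}$. On $D_0$ set
$$\Psi:=\begin{cases}
\max\{1/2,\,2^{k\chi(z)}|h_j|\}&\text{on }T_j,\\
\max\{1/2,\,|z|/r\}&\text{on the remaining sets }T(s_1,s_2),\\
1/2&\text{for }|z|\le r^{24}.
\end{cases}$$
As $|h_j|\le C4^k$ on $D_0$, we have $\Psi=1/2$ for $|z|<r^{23}$. Hence
$\Psi$ is plurisubharmonic on $D_0$, and the component $D$ of $\{\Psi<1\}$
containing $0$ is a bounded pseudoconvex domain.

\textit{STEP 4. Verification of (A) and (B).} Suppose that $D$ contains a
graph as in (A). Its boundary lies in a single $T(s_1,s_2)$, which must be
some $T_j$ since $\Psi<1$. Along the graph $u_{\nu'}/z^2$ is holomorphic, so
the maximum principle yields
$$\Big|\frac{u_{\nu'}}{z^2}(v_j^2-\beta_i^2)-2^{-k/2}\Big|
\le\frac{2^{-2k/3}}{r^2}<2^{-k/2},\quad|z|\le r.$$
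Thus $v_j$ omits $\pm\beta_i$ along the graph, which contradicts Lemma
\ref{cover}(i).

Now let $p,q$ have index $j$. Put $w_\nu(z):=\ell_\nu+\gamma_{s_\nu}P$.
This determines $v_j$ as a function of $z$, and $|v_j|<|\beta_i|/2$ on $\D$
as in Step 2. So we may put
$$w_{\nu'}(z):=\ell_{\nu'}+\gamma_{s_{\nu'}}P+\frac{2^{-k/2}P}{v_j^2-\beta_i^2}.$$
The graph of $w=(w_1,w_2)$ passes through $p$ and $q$, and
$|u_1|+|u_2|\le C2^{-k/2}$ on it. Since $s_1,s_2\le C\sqrt k$, it lies in
$D_0$ by (\ref{tube}), and its part over $\{|z|>r^{24}\}$ lies in $T_j$.
Moreover, along the graph
$$h_j=(\ell_{\nu'}-\gamma_{s_{\nu'}}m)(v_j^2-\beta_i^2)-2^{-k/2}m=O(2^{-k}).$$
Hence $\Psi<1$ there. As $p\in D$, the graph is contained in $D$.
\end{proof}

The proof of Theorem \ref{main}(b) uses a theorem of Z.~S\l odkowski
\cite{Slo}, from the theory of analytic multifunctions initiated by K.~Oka.
It reads as follows. Let $z\mapsto K_z$ be an upper semicontinuous map from
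a plane domain $\Om$ to the non-empty compact subsets of $\C$, and assume
that the complement of its graph in $\Om\times\C$ is pseudoconvex. If $u$ is
plurisubharmonic near the graph, then $z\mapsto\max_{w\in K_z}u(z,w)$ is
subharmonic on $\Om$.

\begin{lemma}\label{pot} Let $\Om$ be a plane domain,
$G\subset\Om\times\frac12\D$ a pseudoconvex open set, and
$K_z:=\{w\in\C:(z,w)\notin G\}$. Let $g_\sigma\in\O(\Om)$ depend measurably
on a point $\sigma$ of a probability space $(E,\mu)$. Assume that the
closure in $\Om\times\C$ of the union of their graphs lies in $G$. Then
$$\psi(z):=\max_{w\in K_z}\int\log\frac1{|w-g_\sigma(z)|}\,d\mu(\sigma)$$
is non-negative and subharmonic on $\Om$. If $z\in\Om$, $\delta>0$, and
$|g_\sigma(z)-g_\tau(z)|\le\delta$ for all $\sigma,\tau$, then
\begin{equation}\label{energy}
\psi(z)+\log\delta\le3\Big(\iint\log^3\frac{2\delta}{|g_\sigma(z)-g_\tau(z)|}
\,d\mu(\sigma)d\mu(\tau)\Big)^{1/3}.
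\end{equation}
\end{lemma}

\begin{proof} The choice $w=1/2$ shows that $\psi\ge0$. Fix a member $g$ of
the family and use the coordinate $\omega=1/(w-g(z))$. It turns the sets
$K_z\cup\{\infty\}$ into an upper semicontinuous family of compact subsets
of $\C$. The complement of its graph is biholomorphic to
$G\setminus\{w=g(z)\}$, hence pseudoconvex. The integral defining $\psi$
becomes
$$\log|\omega|-\int\log|1+\omega(g(z)-g_\sigma(z))|\,d\mu(\sigma),$$
which is plurisubharmonic near that graph. So S\l odkowski's theorem applies.

Write the right-hand side of (\ref{energy}) as $3I$. For $w\in\C$ and $T>0$,
$$\big(\mu\{|w-g_\sigma(z)|<\delta e^{-T}\}\big)^2\le
(\mu\otimes\mu)\{|g_\sigma(z)-g_\tau(z)|<2\delta e^{-T}\}\le(I/T)^3.$$
Since $\int_0^\infty\min\{1,(I/T)^{3/2}\}\,dT=3I$, we get (\ref{energy}).
\end{proof}

We also use the standard compactness properties of subharmonic functions
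and Hartogs' lemma (see \cite[Section 3.2]{Hor}). In particular, let
$\Delta\subset\Om\Subset\Om'$ be plane domains, and let $\|\cdot\|_p$ be
the $L^p$-norm for the normalized area measure on $\Om$. Then all
subharmonic $u\le0$ on $\Om'$ satisfy
\begin{equation}\label{H}
|\sup_\Om u|\le|\sup_\Delta u|\le C\|u\|_1\le C\|u\|_4\le C'|\sup_\Om u|,
\end{equation}
with constants independent of $u$. The area of $E\subset\C$ is denoted by $|E|$.

\begin{proof}[Proof of Theorem \ref{main}(b)] By (\ref{1}), homogeneity and
an affine change of coordinates, it suffices to show that
$\wdtl\CD l_D(0;e_1)<1$ implies $\kappa_D(0;e_1)\le1$. Among the discs
joining $0$ to the points $te_1$, we shall find one which stays so far from
$\partial D$ that its direction at $0$ can be corrected.

\textit{STEP 1. Passing to graphs.} For each small $t\ne0$ there is a map
$f_t=(f_{t,1},f_{t,2})$ into $D$, holomorphic near $\overline\D$, with
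$f_t(0)=0$ and $f_t(t)=te_1$. The disc
$f_t(\zeta)+\zeta(e_1-f_t(t')/t')$ serves for $t'$ near $t$. Using a locally
finite covering, we may thus assume that $t\mapsto f_t$ is Borel and that
$\bigcup_{t\in A_\rho}f_t(\D)\Subset D$ for each small annulus
$A_\rho:=\{\rho/2\le|t|\le\rho\}$.

The closure of $\{f_t\}$ in $\O(\D,\C^2)$ is compact. So it contains a map
$f=(a,b)$ each of whose neighborhoods $U$ satisfies
$$\limsup_{\rho\to0}\rho^{-2}|\{t\in A_\rho:f_t\in U\}|>0.$$
Choose $\rho_j=e^{-R_j}\to0$ and Borel sets $Q_j\subset A_{\rho_j}$ with
$|Q_j|\ge\rho_j^2/R_j$ such that $f_t\to f$ as $j\to\infty$, uniformly in
$t\in Q_j$. Then $f(0)=0$ and $f'(0)=e_1$. From now on $j$ is large and
is often omitted from the notation. The constants $c,C>0$ do not depend
on $j$.

Put $\D':=\{z\in\D:a'(z)\ne0\}$. If $f(\D')\subset D$, then $f(\D)\subset D$
by the continuity principle, and we are done. Otherwise there are points
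$z_0,z_1$ with $f(z_0)\notin D$, $f(z_1)\in D$ and
$$V:=\{z:|z-z_1|\le2|z_0-z_1|\}\subset\D'.$$
Fix a disc $\Delta$ centered at $0$ such that $\overline{2\Delta}\subset\D'$,
$f(\overline{2\Delta})\subset D$, and $|b(z)/z|<1/2$ on $2\Delta$. Fix also
$r\in(0,1)$ with $\{|z|=r\}\subset\D'$, and domains
$\Om\Subset\Om'\Subset\D'$ such that $\Om$ contains $V$,
$\overline{2\Delta}$ and $\{|z|=r\}$. It is enough to prove that
$\kappa_D(0;e_1)\le1/r$.

Replace the parameter $t\in Q_j$ by $\tau=a^{-1}(t)$, using the local
inverse at $0$. Then $\tau$ ranges over a set
$S=S_j\subset\{0<|\tau|\le2\rho\}$ with $|S|\ge c\rho^2/R$. On any given
relatively compact subdomain of $\D'$ there are, for large $j$, holomorphic
functions $\eta_\tau$ tending uniformly to the identity and satisfying
$f_{t,1}\circ\eta_\tau=a$. Note that $\eta_\tau(0)=0$ and
$\eta_\tau(\tau)=t$. Set
$$g_\tau:=f_{t,2}\circ\eta_\tau-b,\qquad q_\tau(z):=\frac{g_\tau(z)+b(z)}z.$$
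Then $g_\tau\to0$ uniformly, $|q_\tau|<1$ on $2\Delta$, and
$$f+g_\tau e_2=f_t\circ\eta_\tau,\qquad g_\tau(0)=q_\tau(\tau)=0,\qquad
q_\tau(0)=\frac{f_{t,2}'(0)}{f_{t,1}'(0)}.$$
We may assume that $q_\tau(0)\ne0$ for all $\tau\in S_j$ and all large $j$,
since otherwise $\kappa_D(0;e_1)\le1$ is immediate. Lemma \ref{pot} applies to
$$G:=\{(z,w)\in\Om\times\tfrac12\D:f(z)+we_2\in D\}$$
and to the normalized area measure on any subset of $S$ of positive area.
Here and below all subsets are Borel.

\textit{STEP 2. The diameter of a subfamily.} For $E\subset S$ with $|E|>0$
and for $\tau\in S$, put
$$d_E(z):=\sup_{\sigma,\sigma'\in E}|g_\sigma(z)-g_{\sigma'}(z)|,\qquad
L(E):=\|\log d_E\|_1,$$
$$\Lambda_\tau:=1-\log\sup_\Delta|q_\tau|.$$
The function $\log d_E$ is negative and subharmonic on $\Om'$, and
$L(E)\to\infty$ uniformly in $E$ as $j\to\infty$. For $\sigma,\tau\in E$ we
have $q_\tau(\sigma)=(g_\tau-g_\sigma)(\sigma)/\sigma$. So the Schwarz lemma
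gives
\begin{equation}\label{schwarz}
\sup_E|q_\tau|\le\eps^{-1}\sup_{\eps\D}d_E,\quad\text{if }S\subset\eps\D\subset\Delta.
\end{equation}
Let $U_E\ge0$ be the Green potential in $2\Delta$ of the normalized area
measure on $E$. Then $U_E\le\frac12\log\frac1{|E|}+C$, $U_E\ge c$ on
$\Delta$, and $U_E(0)\ge R-C$. The maximum principle on
$2\Delta\setminus\overline E$ shows that
\begin{equation}\label{two}
\log|q_\tau|\le\frac{U_E}{\frac12\log\frac1{|E|}+C}\,\log\sup_E|q_\tau|
\quad\text{on }2\Delta.
\end{equation}
Combining (\ref{H}), (\ref{schwarz}) and (\ref{two}), we obtain
\begin{equation}\label{L}
L(E)\le C\Lambda_\tau\log\frac1{|E|},\quad\tau\in E.
\end{equation}

\textit{STEP 3. There is $S'\subset S$ such that}
\begin{equation}\label{S'}
\log\frac1{|S'|}=(2+o(1))R\quad\text{and}\quad\Lambda_\tau\le CL(S'),\ \ \tau\in S'.
\end{equation}
If $b\not\equiv0$, then $\Lambda_\tau\le C$ and we take $S'=S$.

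Let $b\equiv0$. Then $g_\tau=zq_\tau$, and $\Lambda_\tau\to\infty$
uniformly. Consider those of the sets
$S^k:=\{\tau\in S:2^k\le\Lambda_\tau<2^{k+1}\}$ which have positive area;
only large $k$ occur. By (\ref{H}) there is a constant $c_0>0$ such that
\begin{equation}\label{small}
|g_\tau|\le\exp(-c_02^k)\ \text{ on }\Om,\quad\tau\in S^k.
\end{equation}
Hence each $S^k$ has the second property in (\ref{S'}). We claim that
\begin{equation}\label{wiener}
\sum_k\Big(\log\frac1{|S^k|}\Big)^{-1}\le C.
\end{equation}
This gives $c\rho^2/R\le\sum_k|S^k|\le C\sup_k|S^k|\log\frac1{|S^k|}$. As
$|S^k|\le4\pi\rho^2$, some $S^k$ then has the first property too.

To prove the claim, put $N_k:=2^k\log\frac1{|S^k|}$ and
$Y_{\sigma\tau}:=-\log\sup_\Om|g_\sigma-g_\tau|$. For $\tau\in S^k$ and
$T>0$, the set $E=\{\sigma\in S^k:Y_{\sigma\tau}\ge T\}$ contains $\tau$ and
has $d_E\le2e^{-T}$ on $\Om$. By (\ref{L}), $|E|\le C\exp(-cT/2^k)$.
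Therefore the mean of $Y_{\sigma\tau}^3$ over $S^k\times S^k$ is at most
$CN_k^3$. Let $\psi_k$ be the function of Lemma \ref{pot} for $S^k$. By
(\ref{energy}) with $\delta=1$ and (\ref{H}), $\|\psi_k\|_1\le CN_k$. Thus
$0\le\psi_k\le CN_k$ on $V$, and the increasing convex function
$$\Psi_k(x):=\max\{\psi_k(z):|z-z_1|\le e^x\}$$
is $CN_k$-Lipschitz for $x\le x_0:=\log|z_0-z_1|$.

Put $\delta(x):=\inf\{\dist(0,K_z):|z-z_1|\le e^x\}$. Then $\delta(x_0)=0$,
and $\delta(x_1)>0$ for some fixed $x_1<x_0$. By (\ref{small}),
$$|e^{-\Psi_k(x)}-\delta(x)|\le\exp(-c_02^k).$$
So $\Psi_k(x_1)\le C$ and $\Psi_k(x_0)\ge c_02^k$. It follows that the interval
$$I_k:=\{x\in[x_1,x_0]:c_02^k/3\le\Psi_k(x)\le c_02^k/2\}$$
has length at least $c2^k/N_k$. On $I_k$ we have $|\Psi_k+\log\delta|\le1$,
so these intervals are pairwise disjoint. This proves (\ref{wiener}).

\textit{STEP 4. An extremal subfamily.} Let $p:=\sqrt R$. By (\ref{L}) and
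(\ref{S'}), $L(E)\le CL(S')\log\frac1{|E|}$ for $E\subset S'$ with $|E|>0$.
So the supremum of $|E|L(E)^p$ over these sets is finite. Choose $E=E_j$
giving at least half of it. Write $L:=L(E)$, and let $\mu$ be the normalized
area measure on $E$. Then
\begin{equation}\label{extr}
\mu(E')\le2\big(L/L(E')\big)^p,\quad E'\subset E,\ |E'|>0.
\end{equation}
Comparing $E$ with $S'$, we see that $y:=\log\frac1{|E|}$ satisfies
$$2R-C\le y\le(2+o(1))R+\sqrt y\log(Cy).$$
Hence $y=(2+o(1))R$.

The functions $v_j:=L^{-1}\log d_E$ satisfy $\|v_j\|_1=1$. On each
relatively compact subdomain of $\D'$ they are negative and subharmonic
for large $j$. Passing to a subsequence, we may assume that $v_j\to v$ in
$L^1_{\rm loc}(\D')$, where $v\le0$ is subharmonic and $v\not\equiv-\infty$.
Since $\D\setminus\D'$ is discrete, $v$ extends subharmonically to $\D$.
Let $m_r$ be its mean over $\{|z|=r\}$. Evaluate (\ref{two}) at $0$, apply
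(\ref{schwarz}) and Hartogs' lemma, and then let $\eps\to0$. For any choice
of $\tau=\tau_j\in E_j$ this gives
\begin{equation}\label{defect}
\limsup_{j\to\infty}L^{-1}\log|q_\tau(0)|\le v(0)\le m_r.
\end{equation}

\textit{STEP 5. Most pairs nearly realize the diameter.} For
$\sigma,\tau\in E$ put $v_{\sigma\tau}:=L^{-1}\log|g_\sigma-g_\tau|\le v_j$.
We show that
\begin{equation}\label{conc}
\iint\|v_j-v_{\sigma\tau}\|_3^3\,d\mu(\sigma)d\mu(\tau)\to0.
\end{equation}
Fix $\tau\in E$. If $H$ is continuous on $\overline\Om$ and its mean over
$\Om$ is at most $-T<-1$, then (\ref{extr}) implies that
\begin{equation}\label{tail}
\mu\{\sigma:v_{\sigma\tau}\le H\text{ on }\Om\}\le2(T-L^{-1}\log2)^{-p}.
\end{equation}
Take first $H\equiv-T$ with $T\ge3$, and recall that $p\to\infty$. In view
of (\ref{H}), we get
$$\int\|v_{\sigma\tau}\|_4^4\,d\mu(\sigma)\le C,\qquad
\mu\{\sigma:\sup_\Om v_{\sigma\tau}\le-3\}\to0.$$
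Next, fix $\eps>0$. The subharmonic functions $u\le0$ on $\Om'$ with
$\max_{\overline\Om}u\ge-3$ and $\|u\|_1\ge1+2\eps$ form a compact set in
$L^1_{\rm loc}(\Om')$. Each of them has a continuous strict majorant on
$\overline\Om$ with mean at most $-1-\eps$. By Hartogs' lemma and
compactness, finitely many majorants serve for all of them. Applying
(\ref{tail}) to these majorants, we find that
$\mu\{\sigma:\|v_{\sigma\tau}\|_1\ge1+2\eps\}\to0$, uniformly in $\tau$.

Thus $\|v_j-v_{\sigma\tau}\|_1=\|v_{\sigma\tau}\|_1-1$ tends to $0$ in
measure. Together with the bound on the fourth moments and H\"older's
inequality, this proves (\ref{conc}).

\textit{STEP 6. Correcting the direction.} Let $\psi$ be the function of
Lemma \ref{pot} for $(E,\mu)$. Then $h_j:=L^{-1}\psi+v_j$ is subharmonic on
$\Om$. By (\ref{energy}) with $\delta=d_E(z)$ and (\ref{conc}),
$\|\max\{h_j,0\}\|_1\to0$. So $h_j\le o(1)$ on compact subsets of $\Om$. On
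$\Delta$ we have $\psi\le C$, because $f(\overline\Delta)\subset D$, and
$v_j\le-c$, by (\ref{H}). The two-constants theorem now provides
$\theta>0$, independent of $j$, such that $h_j\le-2\theta$ on a fixed
annulus $W$ around $\{|z|=r\}$. Hence, for $\tau\in E$, $z\in W$ and $w\in K_z$,
$$|w-g_\tau(z)|\ge e^{-\psi(z)}-d_E(z)\ge(e^{2\theta L}-1)d_E(z)\ge e^{\theta L}d_E(z).$$

Choose $\tau=\tau_j\in E_j$, let $t=a(\tau)$, and put
$$\varrho(\zeta):=\sup\{s>0:f_t(\zeta)+s\D e_2\subset D\},\quad\zeta\in\D.$$
As $D$ is bounded and pseudoconvex, $\log\varrho$ is locally bounded and
superharmonic. We have just shown that
$\log\varrho\ge L(\theta+v_j\circ\eta_\tau^{-1})$ on a smaller fixed annulus
around $\{|\zeta|=r\}$. There the subharmonic functions
$v_j\circ\eta_\tau^{-1}$ tend to $v$ as distributions. Their circular means
are convex in the logarithm of the radius, so these means converge
pointwise.

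Let $F\in\O(r\D)$ be such that $\log|F|$ is the Poisson integral of the
values of $\log\varrho$ on $\{|\zeta|=r\}$. Then $|F|\le\varrho$ on $r\D$ and
$$\log|F(0)|\ge L(\theta+m_r-o(1)).$$
By (\ref{defect}), $|f_{t,2}'(0)|<|F(0)|$ for large $j$. Therefore
$$\zeta\mapsto f_t(\zeta)-\zeta f_{t,2}'(0)\frac{F(\zeta)}{F(0)}\,e_2$$
maps $r\D$ into $D$, sends $0$ to $0$, and has derivative $f_{t,1}'(0)e_1$
there. Since $f_{t,1}'(0)\to1$, we conclude that $\kappa_D(0;e_1)\le1/r$.
\end{proof}

It remains to verify the example. For $D_3$ we lift discs through a
polynomial map, with an additional condition at its singular point. This
method is borrowed from \cite{NP2}, where it builds on work of P.~J.~Thomas
and N.~V.~Trao \cite{TT}.

\begin{proof}[Proof of Example \ref{ex}] Let $\Phi$ denote the polynomial
defining either set. It is weighted homogeneous, so the set is connected.
If a disc $\phi$ in it has $\phi(0)=0$ and $\phi'(0)=\alpha e_1$, then
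$\Phi\circ\phi=-\alpha^3\zeta^3+O(\zeta^4)$, whence $|\alpha|\le1$. The disc
$\zeta e_1$ has $\alpha=1$. So $\kappa_{D_3}(0;e_1)=\kappa_{D_2}(0;e_1)=1$.

Consider distinct points $p,q\in D_3$, labeled so that $q\ne0$. Put
$$h(\zeta):=\begin{cases}\Phi(p)+(\Phi(q)-\Phi(p))\zeta,&p\ne0,\\
\Phi(q)\zeta^2,&p=0.\end{cases}$$
We construct an entire map $f$ with $f(0)=p$, $f(1)=q$ and $\Phi\circ f=h$.
Take a non-constant polynomial $x$ with $x(0)=p_1$ and $x(1)=q_1$. Then
$g:=x^3+h\not\equiv0$ satisfies $g(0)=p_2p_3$ and $g(1)=q_2q_3$. If
$p_2=p_3=0$, we arrange that $g'(0)=0$. This is automatic for $p=0$, and
otherwise it is achieved by prescribing $x'(0)$. We proceed likewise at $1$
if $q_2=q_3=0$.

Let $k_0$ be $0$ if $p_2\ne0$, the order of $g$ at $0$ if $p_2=0\ne p_3$,
and $1$ if $p_2=p_3=0$. Define $k_1$ in the same way from $q$ and the point
$1$. For a suitable affine function $\lambda$, the map
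$$f:=(x,u,g/u),\qquad u(\zeta):=\zeta^{k_0}(\zeta-1)^{k_1}e^{\lambda(\zeta)},$$
is as required. Consequently,
$$l_{D_3}(p,q)\le\frac{|\Phi(q)-\Phi(p)|}{1-|\Phi(p)|}\ \ (p\ne0),\qquad
l_{D_3}(0,q)\le|\Phi(q)|^{1/2}.$$
Let $\{p,q\}=\{z',z'+tX'\}$ with $(t,z',X')\to(0,0,e_1)$. Both bounds are
$o(|t|)$, because $d\Phi(0)=0$ and $\Phi(\pm tX')=o(|t|^2)$. Thus
$\CD l_{D_3}(0;e_1)=0$.

For $D_2$ we use the curves
$$f_s(\zeta):=\Big(s^2\zeta(\zeta+1),\ s^3\zeta\big(\zeta^2+\tfrac32\zeta+\tfrac38\big)\Big),
\quad s\in\C^\ast.$$
They satisfy $f_s(0)=0$ and
$\Phi(f_s(\zeta))=s^6\zeta^2(\frac18\zeta+\frac9{64})$. So, as $s\to0$,
$f_s$ maps a disc of radius $(2+o(1))|s|^{-2}$ about $0$ into $D_2$. At
$\zeta_0:=(\sqrt3-3)/4$ we have $f_s(\zeta_0)=te_1$, where
$t=s^2\zeta_0(\zeta_0+1)$. Therefore
$$\wdtl\CD l_{D_2}(0;e_1)\le\frac1{2(\zeta_0+1)}=\sqrt3-1.$$
\end{proof}

\begin{thebibliography}{9}

\bibitem{Hor} L.~H\"ormander, \textit{Notions of convexity}, Birkh\"auser,
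Boston, 1994.

\bibitem{Nik} N.~Nikolov, \textit{Invariant functions and metrics in complex
analysis}, arXiv:1109.1586.

\bibitem{NP1} N.~Nikolov, P.~Pflug, \textit{On the derivatives of the Lempert
functions}, Ann. Mat. Pura Appl. 187 (2008), 547--553; arXiv:0801.2892.

\bibitem{NP2} N.~Nikolov, P.~Pflug, \textit{Kobayashi-Royden pseudometric vs.
Lempert function}, arXiv:0911.5071.

\bibitem{Pang} M.-Y.~Pang, \textit{On infinitesimal behavior of the Kobayashi
distance}, Pacific J. Math. 162 (1994), 121--141.

\bibitem{Slo} Z.~S\l odkowski, \textit{Analytic set-valued functions and
spectra}, Math. Ann. 256 (1981), 363--386.

\bibitem{TT} P.~J.~Thomas, N.~V.~Trao, \textit{Discontinuity of the Lempert
function of the spectral ball}, Proc. Amer. Math. Soc. 138 (2010), 2403--2412.

\end{thebibliography}

\end{document}
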